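# From weak to strong anomaly: maximal entanglement does not maximize the nonlocal volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlocal volume of a state is the probability that random measurements on it produce a nonlocal behavior. Numerical studies of pairs of qudits find that this quantity and its trace-weighted version are largest for the maximally entangled state, with only a weak anomaly elsewhere. We prove that this fails in high dimension. In the $(2,2,d)$ scenario with $d$ large, both volumes are at most $0.075^d$ for the maximally entangled state. They are at least $0.081^d$ for a single ebit, and at least $0.079^d$ for a state whose fidelity with the maximally entangled one tends to 1. The first two bounds hold when the weight is any faithful nonlocality monotone of subexponential size, so no such weight removes the anomaly. For these weights, this proves a conjecture of Patrick, Camillo, Parisio and Amaral. We also solve their problem on the limit of many measurements: for maximally entangled qubits, the trace-weighted nonlocal volume tends to exactly $1/\pi-1/4$.

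## I. Introduction

Measurements on entangled systems can produce statistics that no local hidden variable model explains [1,2]. Entanglement is necessary for this, but the quantitative relation between the two resources is less clear. For example, the largest violation of the CGLMP inequality requires qutrits that are not maximally entangled [3]. Such effects are called *anomalies of nonlocality* [4].

Random measurements were proposed as a remedy. Liang *et al.* [5] introduced the probability of violating a Bell inequality with random settings. Fonseca and Parisio [6] used it as a quantifier and saw the qutrit anomaly disappear. De Rosier *et al.* [7] replaced the single inequality by the whole local polytope, which gives the *nonlocal volume*. Simulations up to dimension 7 favor the maximally entangled state and show a slow decay with the dimension [8]. For two qubits, Lipinska *et al.* [9] proved monotonicity in entanglement when only correlation inequalities are tested. A *weak anomaly* remains for qutrits: the maximum is at the maximally entangled state, but there is a shallow local minimum elsewhere [7].

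Patrick, Camillo, Parisio and Amaral [10] weighted each behavior in the nonlocal volume by a nonlocality quantifier, in particular by the trace distance of Ref. [11]. They found numerically that the weak anomaly survives. They conjectured that no weight makes the volume monotonic in entanglement. They also asked whether the trace-weighted volume tends to 1 as the number of measurements grows.

In this work we prove a *strong anomaly*: in high dimension the maximum itself moves away from the maximally entangled state, which loses by an exponential factor. This holds for the nonlocal volume, for the trace-weighted volume and for a general class of weights. To our knowledge, it is the first proof of an anomaly for these quantifiers in a bipartite scenario. We also compute the limit asked for in Ref. [10].

The main difficulty is the upper bound for the maximally entangled state, which must cover all Bell inequalities at once. Typical locality in high dimension is known for random correlation matrices [12]. Here we need exact local models for full $d$-outcome behaviors, with an explicit exponential bound on the probability that none exists.

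In Sec. II we give a sufficient condition for locality. Sec. III defines the quantifiers, and Sec. IV collects properties of random bases. In Sec. V we compute the limit for qubits. The strong anomaly is proved in Sec. VI, and Sec. VII discusses its scope.

## II. The geometry of the local set

In the $(2,n,d)$ scenario, Alice and Bob each have $n$ measurements with $d$ outcomes. A behavior $p(a,b|x,y)$ belongs to the local set $\mathcal L$ if it is a mixture of deterministic strategies [13].

For $n=2$ we use a graph. Let $X_0,X_2$ be the outcome sets of Alice's measurements and $X_1,X_3$ those of Bob's, with indices modulo 4. Outcomes are *vertices*, and pairs in $X_i\times X_{i+1}$ are *edges*. A *weighting* $k$ is a nonnegative function on edges. We write $k_i$ for its matrix on $X_i\times X_{i+1}$, and $k(v,S)=k(S,v)=\sum_{u\in S}k(u,v)$. The weighting is *balanced* if
$$k(v,X_{i-1})=k(v,X_{i+1})=:\nu(v)\qquad\text{for all }v\in X_i ,$$
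and $\nu(v)$ is then the *mass* of $v$.

A deterministic strategy selects one vertex in each $X_i$, that is, a *cycle* of four edges. A weighting is *decomposable* if it is a nonnegative combination of cycles. Thus a behavior is local exactly when it is decomposable. Subtracting cycles preserves balance.

Throughout, $\|\cdot\|$ is the operator norm, $\|\cdot\|_2$ is the Euclidean or Hilbert–Schmidt norm, and $J$ is the all-ones matrix. We fix
$$K=d^{1/8},\qquad \epsilon=d^{-1/3},\qquad s=\lceil d^{9/10}\rceil,\qquad \delta=10^{-4}.$$

We first treat weightings without large entries. As in work on fractional graph decompositions [14], we start from an approximate decomposition and correct it. Our approximation is the Bethe product formula.

**Lemma 1.** *Fix $\rho>0$ and let $d$ be large. A balanced weighting $w$ with masses in $[\rho,1]$, entries at most $K/d$, and $\|w_i-J/d\|\le2\epsilon$ for all $i$ is decomposable.*

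*Proof.* Constants in this proof depend only on $\rho$. Let $\mathcal K$ be the compact convex set of balanced $k$ with $w/2\le k\le 3w/2$ and $\|k_i-w_i\|_2\le\epsilon$ for all $i$. For $k\in\mathcal K$, every $X_i$ has the same total mass $N\le3d/2$. Define
$$\hat k_i(u,v)=\frac{k(u,v)}{\sqrt{\nu(u)\nu(v)}},\qquad r_i(v)=\sqrt{\nu(v)/N},\qquad \tilde k_i=\hat k_i-r_ir_{i+1}^T .$$

The unit vectors $r_i,r_{i+1}$ are a singular pair of $\hat k_i$ with singular value 1. The second singular value of $k_i$ is at most $3\epsilon$, so that of $\hat k_i$ is $O(\epsilon)$. Hence $\|\tilde k_i\|=O(\epsilon)$. The rows and columns of $\tilde k_i$ are orthogonal projections of those of $\hat k_i$, so they have norm $O(\sqrt{K/d})$.

Give the cycle $(v_0,v_1,v_2,v_3)$ the coefficient $N\prod_i\hat k_i(v_i,v_{i+1})$. We have $\hat k_1\hat k_2\hat k_3=r_1r_0^T+\tilde k_1\tilde k_2\tilde k_3$. Therefore these cycles put weight $k(u,v)[1+E(u,v)]$ on an edge $(u,v)\in X_0\times X_1$, where
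$$E(u,v)=\frac{N\,(\tilde k_1\tilde k_2\tilde k_3)(v,u)}{\sqrt{\nu(u)\nu(v)}} .$$
The same holds cyclically for the other edges. The estimates above give $|E(u,v)|=O(K\epsilon)$ and $\|E_i\|_2=O(d\epsilon^2\sqrt K)$. For the entrywise product $kE$, it follows that
$$|kE|\le O(K\epsilon)\,w\le w/2,\qquad \|(kE)_i\|_2=O(K^{3/2}\epsilon^2)\le\epsilon .$$

Moreover $w-kE=w+k-k(1+E)$ is balanced. So $k\mapsto w-kE$ maps $\mathcal K$ continuously into itself. By Brouwer's theorem it has a fixed point, and there $w=k(1+E)$ is decomposable. ∎

Now let $w$ be a balanced weighting with all masses equal to 1. Call an edge *heavy* if its weight exceeds $K/d$, and *light* otherwise. Write $w=h+\ell$ for the heavy and light parts, and $h(v)$ for the total heavy weight at $v$. Call $v$ *overloaded* if $h(v)>1-\delta$, and put $m(v)=h(v)-1+2\delta$. Our first condition is:

**(C1)** The heavy edges have total weight at most $\ln d$, and $\|\ell_i-J/d\|\le\epsilon$ for all $i$.

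Under (C1), at most $2d\ln d/K\le s$ vertices touch a heavy edge. Choose sets $T_i\subset X_i$ of size $s$ that contain all of them. The other conditions are:

**(C2)** Each $X_i$ contains at most one overloaded vertex.

**(C3)** If a heavy edge joins two overloaded vertices $u$ and $v$, then $m(v)\le w(u,v)/2$.

**(C4)** For all $v\in X_i$, $S\subset T_{i-1}$ and $S'\subset T_{i+1}$,
$$w(v,S)+w(v,S')-1+2\delta\le\sum_{b\in X_{i+2}\setminus T_{i+2}}\min\{w(S,b),w(S',b)\}.$$

**Theorem 1.** *For large $d$, conditions (C1)–(C4) imply that $w$ is decomposable.*

*Proof.* We subtract cycles until Lemma 1 applies. Note first that if $0\le k\le\ell$ and $\ell-k$ has total weight $O(\ln d)$, then $\|\ell_i-k_i\|_2^2=O(K\ln d/d)$. Hence
$$\|k_i-J/d\|\le2\epsilon. \tag{2.1}$$

*Step 1: relieving overloaded vertices.* Let $v\in X_i$ be overloaded, and let $N_\pm\subset X_{i\pm1}$ be its neighbors along heavy edges. Consider the layered network
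$$\text{source}\to N_-\to X_{i+2}\setminus T_{i+2}\to N_+\to\text{sink}.$$
The middle arcs have capacities given by $w$. The arc joining $u\in N_\pm$ to the source or sink has capacity $w(u,v)$, halved if $u$ is overloaded.

Take any cut. Let $S\subset N_-$ and $S'\subset N_+$ be the vertices whose source or sink arcs are not cut. If a halved arc is cut, the capacity of the cut is at least $m(v)$ by (C3). Otherwise the capacity is at least
$$h(v)-w(v,S)-w(v,S')+\sum_{b\in X_{i+2}\setminus T_{i+2}}\min\{w(S,b),w(S',b)\},$$
which is at least $m(v)$ by (C4). By the max-flow min-cut theorem there is a flow of value $m(v)$. In particular $m(v)\le1$.

Each flow path $u,b,u'$ defines a cycle $(v,u,b,u')$. For every overloaded $v$, subtract these cycles with coefficients equal to $1-\delta$ times the path flows. By (C2), a light edge is used by at most one flow. A heavy edge is used by at most two flows, and in that case each has half its capacity. So the remainder $w'=h'+\ell'$ satisfies $w'\ge\delta w$.

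Define the *slack* of a vertex as its mass minus its heavy weight. We claim that in $w'$ every slack is at least $\delta$.

- Vertices outside the sets $T_i$ have no heavy edges and keep mass at least $\delta$.
- A cycle $(v,u,b,u')$ does not change the slack of $u$ or $u'$, and it raises the slack of $v$ by its coefficient. So a vertex of $T_i$ that is not overloaded keeps its slack, which is at least $\delta$.
- An overloaded vertex ends with slack $1-h(v)+(1-\delta)m(v)\ge\delta$.

By balance, the claim reads
$$\ell'(u,X_{i\mp1})\ge h'(u,X_{i\pm1})+\delta\qquad(u\in X_i). \tag{2.2}$$

*Step 2: removing the heavy edges.* Let $(u,v)\in X_i\times X_{i+1}$ be heavy. Define probability vectors on $X_{i+2}$ and $X_{i-1}$ by
$$\alpha(a)=\frac{\ell'(v,a)}{\ell'(v,X_{i+2})},\qquad \beta(b)=\frac{\ell'(u,b)}{\ell'(u,X_{i-1})}.$$
Their entries are at most $K/(\delta d)$. Put $\pi_0(a,b)=d\,\alpha(a)\ell'(a,b)\beta(b)$. By (2.1) and Cauchy–Schwarz, the marginals of $\pi_0$ differ from $\alpha$ and $\beta$ in $\ell_1$ norm by at most
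$$2\epsilon d\,\|\alpha\|_2\|\beta\|_2\le2\epsilon K/\delta=o(1).$$

Scale down rows, and then columns, until the marginals are at most $\alpha$ and $\beta$. Then delete the rows and columns of all vertices $c$ with $h(c)>d^{-1/2}$. There are at most $2\sqrt d\ln d$ such vertices, so the total loss of weight is $o(1)$. Normalizing gives a probability distribution $\pi$ whose marginals are at most $(1+o(1))\alpha$ and $(1+o(1))\beta$, and which satisfies
$$\pi(a,b)\le \frac{2K^2}{\delta^2d}\,\ell'(a,b).$$

For every heavy edge, subtract the cycles $(u,v,a,b)$ with coefficients $h'(u,v)\pi(a,b)$. This removes $h'$ exactly. A light edge can be used in two ways.

- As the edge $(a,b)$ opposite a heavy edge, it loses a fraction $O(K^2\ln d/d)=o(1)$ of its weight in total.
- As an edge $(u,b)$ adjacent to heavy edges at $u$, it loses a fraction at most $(1+o(1))\min\{1-\delta,h(u)/\delta\}$, by (2.2). This happens only if $h(b)\le d^{-1/2}$, and then the fraction lost to heavy edges at $b$ is $o(1)$.

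So the remainder $w''$ satisfies $(\delta/2)\ell'\le w''\le\ell$.

*Step 3.* The weighting $w''$ is balanced, and its masses are at least $\delta^2/2$ by (2.2). The subtracted cycles have total coefficient at most $4+\ln d$, so (2.1) holds for $w''$. Lemma 1 completes the decomposition. ∎

## III. Quantifying nonlocality of behaviors and states

The trace distance of a behavior $p$ to the local set is [11]
$$\mathrm{NL}(p)=\frac1{2n^2}\min_{q\in\mathcal L}\sum_{a,b,x,y}|p(a,b|x,y)-q(a,b|x,y)| .$$

Let each measurement be an independent Haar-random orthonormal basis of $\mathbb C^d$, and let $p_\psi$ be the resulting behavior for a state $\psi$. For a quantifier $Q$ that vanishes on $\mathcal L$, the *$Q$-weighted nonlocal volume* [10] is
$$V_Q(\psi)=\mathbb E\,Q(p_\psi).$$
The indicator of nonlocality gives the nonlocal volume $V$. The choice $Q=\mathrm{NL}$ gives the trace-weighted volume, and $V_{\rm NL}\le V$.

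We call a measurable $Q\ge0$, defined on all scenarios $(2,2,d)$, *admissible* if:

1. it is faithful, meaning that $Q(p)>0$ exactly when $p\notin\mathcal L$;
2. it does not increase under local permutations of inputs and local processing of outputs, assisted by shared randomness;
3. its supremum on the $(2,2,d)$ scenario is at most $e^{o(d)}$.

The indicator of nonlocality, $\mathrm{NL}$ and the nonlocal content are all admissible.

**Lemma 2.** *For every admissible $Q$ there is $q_0>0$, independent of $d$, such that $Q(p)\ge q_0$ whenever some grouping of the outcomes of $p$ into two classes gives a CHSH value of at least $2.0004$.*

*Proof.* Group the outcomes. Shared randomness and local relabelings turn any two-outcome behavior into the mixture of a PR box and white noise with the same CHSH value [15]. Adding noise lowers this value to $2.0004$. We reach one fixed nonlocal behavior, and we take $q_0$ to be its value of $Q$. ∎

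## IV. Properties of random bases

Let $\Phi_r=r^{-1/2}\sum_{j<r}|jj\rangle\in\mathbb C^d\otimes\mathbb C^d$. We identify outcomes with basis vectors and replace Alice's vectors by their complex conjugates, which preserves the Haar measure. The behavior of $\Phi_d$ is then $w/d$, where
$$w(u,v)=|\langle u|v\rangle|^2$$
and $X_0,\dots,X_3$ are independent Haar bases. This weighting is balanced with unit masses.

**Lemma 3.** *Condition (C1) fails with probability at most $e^{-cd\ln d}$, for some $c>0$ and large $d$.*

*Proof.* We have $w_i(u,v)=|U_{uv}|^2$ for a Haar unitary $U$, and $\Pr[|U_{uv}|^2>t]=(1-t)^{d-1}$. We use the following concentration inequality [16]: if $F$ is $L$-Lipschitz on $U(d)$ for $\|\cdot\|_2$, then $\Pr[F\ge\mathbb EF+t]\le e^{-dt^2/(12L^2)}$.

The function
$$F=\Big[\sum_{u,v}\big(|U_{uv}|-\tfrac12\sqrt{K/d}\big)_+^2\Big]^{1/2}$$
is 1-Lipschitz, and $\mathbb EF^2\le d^2(1-K/4d)^{d-1}=o(1)$. The heavy entries of $w_i$ sum to at most $4F^2$. This is at most $\frac14\ln d$, except with probability $e^{-\Omega(d\ln d)}$.

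Next let $M_{uv}=\min\{|U_{uv}|^2,K/d\}$, so that $\|\mathbb EM-J/d\|\le de^{-K/2}$. For real unit vectors $f,g$, the function $f^TMg$ is $2\sqrt{K/d}$-Lipschitz. It deviates from its mean by more than $d^{-2/5}$ with probability at most $2\exp(-d^{43/40}/48)$. A union bound over two $1/4$-nets, each of size at most $9^d$, gives $\|M-\mathbb EM\|\le2d^{-2/5}$ except with probability $e^{-\Omega(d^{43/40})}$.

Finally, $M-\ell_i$ equals $K/d$ on the heavy edges and zero elsewhere. So $\|M-\ell_i\|_2^2\le K\ln d/d$. The three errors sum to $o(\epsilon)$. ∎

**Lemma 4.** *The probability that (C1) holds and one of (C2)–(C4) fails is at most $0.0747^d\,e^{o(d)}$.*

*Proof.* There are $e^{O(s\ln d)}=e^{o(d)}$ choices for the labels of the sets $T_i,S,S'$ and of the vertices involved. By a union bound, we may fix them.

Call a random variable $Y\ge0$ *thin* if $\mathbb E\,Y^{-(d-2s)}\le e^{O(s\ln d)}$. Markov's inequality then gives
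$$\Pr[Y\le0.0747]\le0.0747^d\,e^{o(d)} .$$
A product of boundedly many variables is thin if each is thin, with a uniform bound, conditionally on data that determine the earlier ones. It suffices to show that each failure forces a thin variable below $0.0747$.

Our basic example is $\|\Pi\xi\|_2^2$. Here $\xi$ is a uniform unit vector in a complex space of dimension $D\le d$, and $\Pi$ is a projector of rank $D'\ge d-s-1$. This variable has the law $\mathrm{Beta}(D',D-D')$. It is thin, because the relevant moment is
$$\prod_{j=D'}^{D-1}\frac{j}{j-d+2s}\le d^{s+1}.$$

*Failure of (C2).* Let $v,v'\in X_i$ be overloaded. Put $y_\pm=1-w(v,T_{i\pm1})$, and define $y'_\pm$ likewise for $v'$.

Given $v$ and $X_{i+1}$, the vector $v'$ is uniform in $v^\perp$. Also, $y_+'$ is at least the squared norm of the projection of $v'$ onto $v^\perp\cap\operatorname{span}(X_{i+1}\setminus T_{i+1})$. Thus $y_+y_+'$ is thin, and so is $y_-y_-'$. These two products are independent, by unitary invariance.

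Overloading gives $y_++y_-<1+\delta$ and $y'_++y'_-<1+\delta$. Hence
$$y_+y_-y_+'y_-'\le(1+\delta)^4/16<0.063 .$$

*Failure of (C3).* By symmetry, take $u\in T_{i-1}$ and $v\in T_i$. Put $t=w(u,v)$, $z_+=1-w(u,T_i)$ and $z_-=1-w(u,T_{i+2})$, and keep $y_\pm$ as above.

Reveal first $X_{i-1}$ and $v$, then the rest of $X_i$, then $X_{i+1}$, then $X_{i+2}$. The rest of $X_i$ is a Haar basis of $v^\perp$, and the component of $u$ in $v^\perp$ has squared norm $1-t$. So
$$Y=y_-\cdot\frac{z_+}{1-t}\cdot y_+\cdot z_-$$
is thin. Failure of (C3) implies
$$y_++y_-<1-t/2+2\delta,\qquad z_++z_-<1+\delta,\qquad z_+\le1-t .$$

If $t\le1/2$, then
$$Y\le\frac{(1-t/2+2\delta)^2(1+\delta)^2}{16(1-t)}\le\frac9{128}(1+3\delta)^4<0.071 .$$
If $t\ge1/2$, then $z_+z_-\le(1-t)(t+\delta)$. The AM–GM inequality gives
$$Y\le\tfrac14(1-t/2+2\delta)^2(t+\delta)\le\tfrac2{27}\big(1+\tfrac52\delta\big)^3<0.0742 .$$

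*Failure of (C4).* If $S$ is empty, then the thin variable $1-w(v,S')$ is below $2\delta$. The case of empty $S'$ is the same.

Otherwise let $f,f'$ be the normalized projections of $v$ onto the spans of $S,S'$, and put $t=w(v,S)$ and $t'=w(v,S')$. By invariance under unitaries fixing $v$,
$$f=\sqrt t\,v+\sqrt{1-t}\,\xi,\qquad f'=\sqrt{t'}\,v+\sqrt{1-t'}\,\xi',$$
where $\xi,\xi'$ are uniform in $v^\perp$, and $t,t',\xi,\xi'$ are independent given $v$. The Gram determinant of $v,f,f'$ is therefore thin:
$$\Delta=(1-t)(1-t')\big(1-|\langle\xi|\xi'\rangle|^2\big).$$

Let $\sigma=|\langle f|f'\rangle|=1-2\mu$, and let $P$ project onto the span of $f,f'$. Then $\Delta=(1-\sigma^2)(1-\|Pv\|_2^2)$ and $t+t'\le(1+\sigma)\|Pv\|_2^2$. Hence $\Delta\le(1-\sigma)(1+\sigma-t-t')$.

Since $w(S,b)\ge|\langle b|f\rangle|^2$, and similarly for $S'$, failure of (C4) implies $t+t'-1+2\delta>\omega$, where
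$$\omega=\sum_{b\in X_{i+2}\setminus T_{i+2}}\min\{|\langle b|f\rangle|^2,|\langle b|f'\rangle|^2\}.$$
Therefore
$$0\le\Delta\le2\mu\,(1-2\mu+2\delta-\omega). \tag{4.1}$$

We now condition on all bases except $X_{i+2}$. Up to phases, $f,f'=\sqrt{1-\mu}\,e\pm\sqrt\mu\,g$ with $e,g$ orthonormal. For $\kappa\in(0,1)$, define on $\mathbb C^2$
$$\begin{aligned}q(\alpha,\beta)&=\min_\pm\big|\sqrt{1-\mu}\,\alpha\pm\sqrt\mu\,\beta\big|^2+\mu(\kappa^{-2}-1)|\beta|^2\\&=|\zeta_+|^2+|\zeta_-|^2-\kappa\,\big||\zeta_+|^2-|\zeta_-|^2\big|,\end{aligned}$$
where $\zeta_\pm=(\sqrt{1-\mu}\,\alpha\pm\sqrt\mu\,\beta/\kappa)/\sqrt2$. Integrating in the variables $\zeta_\pm$ gives
$$\int_{\mathbb C^2}e^{-q}=\pi^2C,\qquad C=\frac{\kappa^2}{\mu(1-\mu)(1-\kappa)} .$$
Let $R=\sum_{b\in X_{i+2}\setminus T_{i+2}}q(\langle b|e\rangle,\langle b|g\rangle)$. Then
$$R\le\omega+\mu(\kappa^{-2}-1). \tag{4.2}$$

Put $D=d-s$. The arguments of $R$ form a $D\times2$ block $Z$ of a Haar unitary. On $Z^\dagger Z\le1$, such a block has the density [17]
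$$\frac{(d-1)!\,(d-2)!}{\pi^{2D}(s-1)!\,(s-2)!}\det(1-Z^\dagger Z)^{s-2}\le\frac{(d!)^2}{\pi^{2D}} .$$
Since $R$ is homogeneous of degree two in $Z$, the set $\{R\le r\}$ has volume $(\pi^2Cr^2)^D/(2D)!$. Using $d!\le d^sD!$ and $\binom{2D}{D}\ge4^D/(2D+1)$, we obtain
$$\Pr[CR^2/4\le y]\le(2D+1)\,d^{2s}\,y^{D}.$$
As $D>d-2s$, the variable $CR^2/4$ is conditionally thin. So $Y=\Delta\,CR^2/4$ is thin, even if $\kappa$ depends on $\mu$.

Combine (4.1) and (4.2) with $AB^2\le\frac4{27}(A+B)^3$, valid for $A,B\ge0$. This eliminates $\omega$:
$$Y\le\frac2{27}\cdot\frac{\kappa^2\,[1+(\kappa^{-2}-3)\mu+2\delta]^3}{(1-\kappa)(1-\mu)} . \tag{4.3}$$
We bound the second factor, first with $\delta=0$.

- For $\mu\le0.215$, take $\kappa=1/\sqrt3$. The factor is $[(3-\sqrt3)(1-\mu)]^{-1}<1.005$.
- For $0.215\le\mu\le1/2$, take $\kappa=2/3$. The factor is $\frac43(1-3\mu/4)^3/(1-\mu)$. It decreases on this interval and is below $1.003$ at $\mu=0.215$.

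In both cases the square bracket in (4.3) is at least $5/8$. Restoring $\delta$ thus gives
$$Y\le\tfrac2{27}(1.005)(1+4\delta)^3<0.0747 .$$
This covers the last case. ∎

The next lemma estimates how often a random basis acts as a sharp measurement on a given qubit. Its proof is the usual change of measure from large deviation theory.

**Lemma 5.** *Fix $\tau\in(1/2,1)$ and $\eta>0$. Let $P$ be a projector of rank two, and let $\Sigma$ be an observable on its range with eigenvalues $\pm1$. With probability at least $[4\tau(1-\tau)]^d e^{-o(d)}$, the vectors $b$ of a Haar basis admit signs such that $A=\sum_b\pm|b\rangle\langle b|$ satisfies $\|PAP-\tau\Sigma\|\le\eta$. The bound does not depend on $P$ or $\Sigma$.*

*Proof.* The inner products of the basis with the two eigenvectors of $\Sigma$ form a $d\times2$ matrix. It is distributed as $G(G^\dagger G)^{-1/2}$, where $G$ has independent standard complex Gaussian entries.

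A row $(g_1,g_2)$ of $G$ is described by five independent variables. These are two uniform phases, the fair sign $\varsigma$ of $|g_1|^2-|g_2|^2$, and the exponential variables
$$\min\{|g_1|^2,|g_2|^2\}\quad\text{and}\quad\big||g_1|^2-|g_2|^2\big|,$$
whose means are $1/2$ and $1$. Change these means to $1-\tau$ and $2\tau$. The relative entropy of the new law of a row with respect to the old one is $I=-\ln[4\tau(1-\tau)]$.

Under the new law, the law of large numbers gives
$$G^\dagger G/d\to1,\qquad G^\dagger\operatorname{diag}(\varsigma)\,G/d\to\operatorname{diag}(\tau,-\tau).$$
It also shows that the log-likelihood ratio is $d(I+o(1))$. So, with the signs $\varsigma$, the required event has probability tending to 1 under the new law. Under the original law its probability is at least $e^{-d(I+o(1))}$. ∎

## V. Revisiting the two-qubit scenarios

Write $V^{(n)}_{\rm NL}$ for the trace-weighted volume with $n$ measurements per party. The unweighted volume tends to 1 for every pure entangled state [9]. The weighted limit was left open in Ref. [10]. Related approximation problems for the singlet, at a fixed angle or in mean square, are studied in Ref. [18].

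**Theorem 2.** *For every state, $V^{(n)}_{\rm NL}$ is nondecreasing in $n$. For maximally entangled qubits in the $(2,n,2)$ scenario,*
$$\frac1\pi-\frac14-\frac2{\sqrt n}\le V^{(n)}_{\rm NL}\le\frac1\pi-\frac14 .$$

*Proof.* Take an optimal local behavior for $n+1$ settings, and delete a uniformly random setting on each side. The result is local, and its expected normalized distance to the restricted quantum behavior is unchanged. This proves monotonicity.

For maximally entangled qubits the marginals are uniform. After a reflection of Bob's directions, the correlators are $x_i\cdot y_j=\cos\theta_{ij}$, with independent uniform $x_i,y_j\in S^2$. Bell's hemisphere model [1] has uniform marginals and correlators $1-2\theta_{ij}/\pi$. Its error $\cos\theta-1+2\theta/\pi$ has the sign of $\cos\theta$. Hence
$$V^{(n)}_{\rm NL}\le\frac12\int_0^{\pi/2}\Big(\cos\theta-1+\frac{2\theta}\pi\Big)\sin\theta\,d\theta=\frac1\pi-\frac14 .$$

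For the lower bound, put $g(x,y)=\operatorname{sgn}(x\cdot y)$. Testing the difference of correlators against $g$ gives
$$\mathrm{NL}\ge\frac1{2n^2}\sum_{i,j}|x_i\cdot y_j|-\frac M2,\qquad M=\max_{a_i,b_j=\pm1}\frac1{n^2}\sum_{i,j}g(x_i,y_j)a_ib_j .$$
Since $\mathbb E|x\cdot y|=1/2$, it suffices to prove $\mathbb EM\le1-2/\pi+4/\sqrt n$.

For a probability measure $\lambda$ on $S^2$, let $\mathcal F_\lambda$ be the set of functions $F(y)=\int g(x,y)a(x)\,d\lambda(x)$ with $|a|\le1$. Let $\varsigma_j$ be independent fair signs. The symmetrization and contraction inequalities [19] give
$$\mathbb E\sup_{F\in\mathcal F_\lambda}\Big[\frac1n\sum_j|F(y_j)|-\mathbb E_y|F(y)|\Big]\le2\,\mathbb E\sup_{F\in\mathcal F_\lambda}\frac1n\sum_j\varsigma_jF(y_j)\le\frac2{\sqrt n}.$$
The last step uses $\mathbb E|\sum_j\varsigma_jg(x,y_j)|\le\sqrt n$.

Apply this bound with $\lambda$ the empirical measure of the $x_i$. Then apply it with the parties exchanged and $\lambda$ uniform. We get
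$$\mathbb EM\le\sup_{F}\mathbb E|F|+4/\sqrt n,$$
where the supremum is over $\mathcal F_\lambda$ with $\lambda$ uniform.

Such an $F$ is odd. It is also $(2/\pi)$-Lipschitz for the angular distance, because $g(x,y)\ne g(x,y')$ for a fraction $\theta_{yy'}/\pi$ of the points $x$. Lévy's isoperimetric inequality [19] states that the $r$-neighborhood of a set of measure at least $1/2$ is at least as large as that of a hemisphere. Applying it to $\{F\le0\}$ and $\{F\ge0\}$ gives
$$\Pr[|F|>2r/\pi]\le1-\sin r\qquad(0\le r\le\pi/2).$$
Integrating yields $\mathbb E|F|\le1-2/\pi$, as required. ∎

## VI. Strong anomaly of nonlocality

We return to the $(2,2,d)$ scenario and compare the maximally entangled state $\Phi_d$ with a single ebit $\Phi_2$ in the same space.

**Theorem 3.** *For every admissible $Q$ and all sufficiently large $d$,*
$$V_Q(\Phi_d)\le0.075^d\qquad\text{and}\qquad V_Q(\Phi_2)\ge0.081^d .$$
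*In particular, $V_Q(\Phi_2)\ge1.08^d\,V_Q(\Phi_d)$.*

*Proof.* By Theorem 1 and Lemmas 3 and 4, the behavior of $\Phi_d$ is nonlocal with probability at most $0.0747^de^{o(d)}$. Since $Q$ vanishes on $\mathcal L$ and is at most $e^{o(d)}$, the first bound follows.

For $\Phi_2$, choose four qubit observables that attain the CHSH value $2\sqrt2$. Apply Lemma 5 to each of the four independent bases, with $\tau=0.841$. We have $2\sqrt2\,\tau^2>2.00049$. So for a small fixed $\eta$, grouping the outcomes by sign gives a CHSH value of at least $2.0004$.

This event has probability at least $[4\tau(1-\tau)]^{4d}e^{-o(d)}$, and $[4\tau(1-\tau)]^4>0.0818$. Lemma 2 gives the second bound. ∎

The state $\Phi_d$ can be converted into $\Phi_2$ with certainty by local operations and classical communication [20]. Theorem 3 therefore rules out monotonicity with respect to every entanglement measure.

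The anomaly does not require low Schmidt rank, or even a noticeable loss of entanglement. Consider
$$\Psi_d=\frac{(\ln d)\,|00\rangle+\sum_{j=1}^{d-1}|jj\rangle}{\sqrt{d-1+\ln^2d}},$$
for which $|\langle\Phi_d|\Psi_d\rangle|\to1$.

**Theorem 4.** *For all sufficiently large $d$,*
$$V(\Psi_d)\ge V_{\rm NL}(\Psi_d)\ge0.079^d\qquad\text{and}\qquad V(\Phi_d)\ge V_{\rm NL}(\Phi_d)\ge0.06^d .$$

*Proof.* Put $\Lambda=\operatorname{diag}(L,1,\dots,1)$ and $\mathcal N=d-1+L^2$, with $L=\ln d$ for $\Psi_d$ and $L=1$ for $\Phi_d$. The behavior is $p(u,v)=|\langle u|\Lambda|v\rangle|^2/\mathcal N$, and Bob's marginal is $p(v)=\|\Lambda v\|_2^2/\mathcal N$.

Let $u_+,u_-,v$ be the first vectors of $X_0,X_2,X_1$. For any $B\subset X_3$, local behaviors satisfy the Clauser–Horne inequality [21]
$$p(u_+,v)+p(u_-,v)-p(v)\le p(u_+,B)+p(u_-,X_3\setminus B). \tag{6.1}$$
Indeed, the probability that a strategy contains both $u_+$ and $u_-$ lies between the two sides.

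Take $|0\rangle,e,g,e'$ orthonormal, and define reference unit vectors
$$u_\pm^*\propto\sqrt{1-\mu}\,e\pm\sqrt\mu\,g\pm\frac{\sqrt\gamma}{L}|0\rangle,\qquad v^*=\sqrt{1-z}\,e+\sqrt z\,e',$$
with $\mu,\gamma,z$ given in the table below. Their Gram determinant together with $|0\rangle$ tends to $4\mu(1-\mu)z$.

The six complex off-diagonal entries of the Gram matrix $\Gamma$ of $|0\rangle,u_+,u_-,v$ have density proportional to $(\det\Gamma)^{d-4}$. This is the complex Wishart law with its diagonal normalized [17]. The constant in front is at least $\pi^{-6}$, since $\det\Gamma\le1$ and each entry lies in the unit disc. So all entries are within $1/d$ of their reference values with probability at least $[4\mu(1-\mu)z]^de^{-o(d)}$.

On this event, $\mathcal N$ times the left side of (6.1) tends to
$$2(1-\mu)(1-z)-1 . \tag{6.2}$$
The vectors $r_\pm=\Lambda u_\pm$ satisfy $\|r_\pm\|_2^2\to1+\gamma$ and $\langle r_+|r_-\rangle\to1-2\mu-\gamma$. Hence the trace norm of $H=|r_+\rangle\langle r_+|-|r_-\rangle\langle r_-|$ tends to $4\sqrt{(1-\mu)(\mu+\gamma)}$.

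Apply Lemma 5 to the independent basis $X_3$, with $\tau=0.8$ and with $\Sigma$ the sign of $H$ on the span of $r_\pm$. This multiplies the probability bound by $0.64^de^{-o(d)}$. Let $B$ be the set of vectors with negative sign. Then $\mathcal N$ times the right side of (6.1) is
$$\frac{\|r_+\|_2^2+\|r_-\|_2^2-\operatorname{Tr}(AH)}2=1+\gamma-1.6\sqrt{(1-\mu)(\mu+\gamma)}+O(\eta)+o(1). \tag{6.3}$$

We use the following parameters.

| State | $\mu$ | $\gamma$ | $z$ | Value of (6.2) | Main term of (6.3) | $0.64\cdot4\mu(1-\mu)z$ |
|---|---|---|---|---|---|---|
| $\Psi_d$ | 0.2 | 0.312 | 0.194 | 0.2896 | 0.288 | $>0.0794$ |
| $\Phi_d$ | 0.25 | 0 | 0.128 | 0.308 | $<0.3072$ | $>0.0614$ |

For a small fixed $\eta$, both choices violate (6.1) by $\Omega(1/d)$. The inequality can be written with coefficients in $[-1,1]$, so $\mathrm{NL}$ is at least one eighth of the violation. Multiplying by the probability, whose exponential base is in the last column, proves both bounds. ∎

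Together, Theorems 3 and 4 give $V(\Psi_d)\ge1.05^d\,V(\Phi_d)$ for large $d$, and the same inequality for $V_{\rm NL}$.

## VII. Discussion

We have shown that the agreement between maximal entanglement and maximal nonlocal volume, observed in small dimensions, does not persist. In high dimension the maximally entangled state is exponentially less nonlocal than a single ebit, for every admissible weight. No such weight can therefore make the volume monotonic in entanglement in all dimensions, as Ref. [10] conjectured. For the nonlocal volume and the trace-weighted volume, the maximally entangled state also loses to states arbitrarily close to it.

The proofs indicate the reason. For the maximally entangled state, nonlocality requires a few basis vectors of different measurements to be strongly aligned, and this is very unlikely. For an ebit, it is enough that each basis be polarized on a fixed two-dimensional subspace, which is less costly.

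The anomaly theorems are asymptotic. We have not computed the dimension from which they hold, and our estimates would give a very large value. For $d\le7$, the simulations of Ref. [8] report the opposite order for $\Phi_2$ and $\Phi_d$. Our results also leave open whether a specially designed weight can remove the weak anomaly for qutrits alone.

It remains to locate the first dimension with a strong anomaly and to treat more than two measurements per party. The exact decay of $V(\Phi_d)$, which we have placed between $0.06^d$ and $0.075^d$, is also open.
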